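\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ccH}{\mathscr{H}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nueff}{\nu_{\mathrm{eff}}}

\begin{document}

\title[Gaussian fluctuations for 2D KPZ: a short proof]{A short proof of Gaussian fluctuations for the 2D KPZ equation}
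\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the two dimensional KPZ equation with a logarithmically weak nonlinearity has Edwards-Wilkinson fluctuations, for every subcritical coupling constant. All the estimates are derived from the second moment of the stochastic heat equation.

\bigskip

\noindent \textsc{MSC 2020:} 60H15, 35R60, 60F05.

\medskip

\noindent \textsc{Keywords:} KPZ equation, Edwards-Wilkinson equation, replica coupling.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

Let $\dot W$ be a spacetime white noise on $\R\times\R^2$, and fix $0\leq\varphi\in C_c^\infty(\R^2)$ with $\int\varphi=1$. Put $\varphi_\eps=\eps^{-2}\varphi(\cdot/\eps)$ and $\dot W_\eps=\varphi_\eps*\dot W$, the convolution being in space. We study the Hopf-Cole solution of
\begin{equation}\label{e.kpz}
\partial_t h_\eps=\tfrac12\Delta h_\eps+\tfrac12\beta_\eps|\nabla h_\eps|^2+\dot W_\eps,\qquad h_\eps(0,\cdot)\equiv0,\qquad \beta_\eps=\frac{\beta}{\sqrt{|\log\eps|}}.
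\end{equation}

\begin{theorem}\label{t.main}
Let $0<\beta<\sqrt{2\pi}$, $t>0$ and $g\in C_c^\infty(\R^2)$. As $\eps\to0$,
\[
\int_{\R^2}\big(h_\eps(t,x)-\E[h_\eps(t,x)]\big)g(x)dx\Rightarrow\int_{\R^2}\ccH(t,x)g(x)dx
\]
in distribution. The limit is given by the Edwards-Wilkinson equation
\[
\partial_t\ccH=\tfrac12\Delta\ccH+\nueff\dot W,\qquad \ccH(0,\cdot)\equiv0,\qquad \nueff^2=\frac{2\pi}{2\pi-\beta^2}.
\]
\end{theorem}

This is the main theorem of Gu \cite{Gu}, with the threshold $\beta_0$ there taken to be $\sqrt{2\pi}$. The statement is known, and our contribution is the proof. Chatterjee and Dunlap \cite{CD} first obtained tightness for small $\beta$. The limit was then identified by Gu for small $\beta$ and, independently, by Caravenna, Sun and Zygouras \cite{CSZ20} for all $\beta<\sqrt{2\pi}$. Nakajima and Nakashima \cite{NN} gave a martingale proof that allows other initial data. For the stochastic heat equation the corresponding result goes back to \cite{CSZ17}, and shorter arguments are given in \cite{CC,DG}. See \cite{JN} for higher dimensions and \cite{critical} for the critical window.

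The hard part of the theorem is to linearize the logarithm in the Hopf-Cole transformation. We do this with two Brownian paths only, and without chaos expansions, Brownian bridges, spatial localization or a concentration estimate for the lower tail. Beyond It\^o calculus and the Feynman-Kac formula, the paper uses three classical results: the Gaussian Poincar\'e inequality, Nelson's hypercontractive inequality and Lyapunov's central limit theorem. Section~\ref{s.discussion} compares the proofs and lists the ideas we borrow.

\subsection{The stochastic heat equation and heuristics}

Let $R(x)=\int\varphi(x+y)\varphi(y)dy$ and $R_\eps=\eps^{-2}R(\cdot/\eps)$, so that $R\geq0$ and $\int R=1$. By It\^o's formula, the function $u_\eps=\exp(\beta_\eps h_\eps-\frac12\beta_\eps^2R_\eps(0)t)$ solves $\partial_tu_\eps=\frac12\Delta u_\eps+\beta_\eps u_\eps\dot W_\eps$ with $u_\eps(0,\cdot)\equiv1$. The Feynman-Kac formula \cite{BC} reads
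\begin{equation}\label{e.fk}
u_\eps(t,x)=\bE_x\Big[\exp\Big(\beta_\eps\int_0^t\dot W_\eps(t-s,B_s)ds-\tfrac12\beta_\eps^2R_\eps(0)t\Big)\Big],
\end{equation}
where $B$ is a Brownian motion started at $x$. Thus $u_\eps(t,x)$ is the partition function of a polymer of length $t$, and we have to find the fluctuations of $\int g\log u_\eps$, which are of order $\beta_\eps$.

Cut the polymer after a short time $\delta$. The partition function becomes that of the short piece times a factor $1+\eta$, where $\eta$ is centered and roughly of size $\beta_\eps$. The short piece sees only the noise near $x$, so its contribution averages out against $g$. For the other factor, the error $\eta-\log(1+\eta)$ is nonnegative. Its $L^1$ norm therefore \emph{equals} $-\E\log(1+\eta)$. This is a difference between an annealed and a quenched free energy, and replica coupling bounds it by a variance, roughly $\beta_\eps^2\ll\beta_\eps$. What remains is $\int g\eta$. This is the solution of a stochastic heat equation tested against an independent random function, namely $g$ transported by the short polymers. Since these hardly move, that function can be replaced by $g$.

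\subsection{Notation}

\begin{enumerate}
\item We fix $\beta,t,g$ as in Theorem~\ref{t.main}, and $\lambda>0$ such that $(1+\lambda)\beta^2<2\pi$. The parameter $\eps$ is always small enough. We write $a\les b$ if $a\leq Cb$, with $C$ depending only on $\beta,\lambda,t,g,\varphi$.

\item $G_s(x)=(2\pi s)^{-1}e^{-|x|^2/2s}$, and $G_0*\psi=\psi$. We set $k_T=\int_0^TG_{2s}ds$ and $k=k_t$. Then $\int k_T=T$. Since $\|G_{2s}\|_{L^r}\leq(4\pi s)^{-1+1/r}$, we have $k\in L^r(\R^2)$ for all $1\leq r<\infty$.

\item $\E$, $\Var$ and $\|\cdot\|_r$ refer to the noise, and $\F_{a,b}$ is generated by the noise in $[a,b]\times\R^2$. Under $\bP_{x,y}$, with expectation $\bE_{x,y}$, the paths $B,B'$ are independent planar Brownian motions started at $x,y$. For one path we write $\bP_x,\bE_x$. The integral of $Y$ against a measure $\mu$ is also written $\mu[Y]$.

\item $H=L^2(\R\times\R^2)$ has inner product $\la\cdot,\cdot\ra$. For $f\in H$ we put $W(f)=\int f\,dW$, in a jointly measurable version, and $\cE(f)=\exp(W(f)-\frac12\la f,f\ra)$. Thus $\E[\cE(f)]=1$ and $\E[\cE(f)\cE(f')]=e^{\la f,f'\ra}$.
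\end{enumerate}

\section{Sketch of the proof}\label{s.sketch}

For $0\leq a<b\leq t$ and a path $B$, let
\[
\Phi^B_{a,b}(s,z)=\beta_\eps\one_{[a,b]}(s)\varphi_\eps(B_{s-a}-z),\qquad Z_{a,b}(x)=\bE_x[\cE(\Phi^B_{a,b})].
\]
The field $Z_{a,b}$ is $\F_{a,b}$-measurable and has mean one. Reversing the time of the noise in \eqref{e.fk} shows that the fields $u_\eps(t,\cdot)$ and $Z_{0,t}$ have the same law. So Theorem~\ref{t.main} says that $X_\eps-\E X_\eps\Rightarrow N(0,\sigma_t^2)$, where
\[
X_\eps=\beta_\eps^{-1}\int g(x)\log Z_{0,t}(x)dx,\qquad \sigma_t^2=\nueff^2\int_0^t\|G_s*g\|_{L^2}^2ds.
\]
We compare $X_\eps$ with the linear statistics
\[
S_{a,b}=\beta_\eps^{-1}\int(G_a*g)(x)\big(Z_{a,b}(x)-1\big)dx.
\]
The next two propositions together give the theorem.

\begin{proposition}\label{p.linear}
There is $\delta=\delta_\eps\to0$ such that $\|X_\eps-\E X_\eps-S_{\delta,t}\|_1\to0$.
\end{proposition}

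\begin{proposition}\label{p.gauss}
We have $S_{0,t}\Rightarrow N(0,\sigma_t^2)$, and $\|S_{0,t}-S_{\delta,t}\|_2\to0$ for any choice of $\delta=\delta_\eps\to0$.
\end{proposition}

\subsection{Second moments}

The overlap of two paths is
\[
L_T=\beta_\eps^2\int_0^TR_\eps(B_s-B'_s)ds.
\]
Since $\la\Phi^B_{a,b},\Phi^{B'}_{a,b}\ra=L_{b-a}$, we have $\E[Z_{a,b}(x)Z_{a,b}(y)]=\bE_{x,y}[e^{L_{b-a}}]$. The following standard estimates are proved in Appendix~\ref{s.second}.

\begin{lemma}\label{l.second}
Uniformly in $x,y\in\R^2$, $0<T\leq t$, $0\leq a<b\leq t$ and $\psi\in L^1(\R^2)$,
\begin{align}
\bE_{x,y}[e^{(1+\lambda)L_T}]-1&\les\min\{1,\ \beta_\eps^2k_T(x-y)\},\label{e.exp}\\
\beta_\eps^{-2}\Var\Big[\int\psi Z_{a,b}\Big]&\les\int_0^{b-a}\|G_s*\psi\|_{L^2}^2ds.\label{e.varbd}
\end{align}
If $a,b$ and $\psi\in L^1\cap L^2$ do not depend on $\eps$, then
\begin{equation}\label{e.varlim}
\beta_\eps^{-2}\Var\Big[\int\psi Z_{a,b}\Big]\to\nueff^2\int_0^{b-a}\|G_s*\psi\|_{L^2}^2ds.
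\end{equation}
\end{lemma}

\subsection{A negative moment}

We need one negative moment, whose order may be as small as we like. What matters is that the bound holds for an arbitrary reference measure and has no constant in front.

\begin{proposition}\label{p.negative}
There is $p>0$, depending only on $\lambda$, with the following property. Let $\Pi$ be a probability measure carried by a bounded set of nonnegative functions in $H$, and let
\[
Z=\int\cE(f)\Pi(df),\qquad K=\iint e^{(1+\lambda)\la f,f'\ra}\Pi(df)\Pi(df').
\]
Then $\E[Z^{-p}]\leq K$ and $-\E[\log Z]\leq(K-1)/p$.
\end{proposition}

The proof, in Appendix~\ref{s.negative}, consists of one differential inequality.

\subsection{The decomposition}

For $0<\delta<t$, define the polymer measure and the relative increment of the partition function by
\[
\mu_x(dB)=\frac{\cE(\Phi^B_{0,\delta})}{Z_{0,\delta}(x)}\bP_x(dB),\qquad \eta(x)=\mu_x[Z_{\delta,t}(B_\delta)]-1.
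\]
The measures $\mu_x$ are $\F_{0,\delta}$-measurable, hence independent of $Z_{\delta,t}$. In particular $\E[\eta(x)|\F_{0,\delta}]=0$. The Markov property of $B$ gives $Z_{0,t}=Z_{0,\delta}(1+\eta)$, so that $X_\eps=I_{1,\eps}+I_{2,\eps}+I_{3,\eps}$ with
\begin{equation}\label{e.split}
\begin{gathered}
I_{1,\eps}=\beta_\eps^{-1}\int g\log Z_{0,\delta},\qquad
I_{2,\eps}=\beta_\eps^{-1}\int g\,\big(\log(1+\eta)-\eta\big),\\
I_{3,\eps}=\beta_\eps^{-1}\int g\,\eta.
\end{gathered}
\end{equation}
Section~\ref{s.linear} shows that $I_{1,\eps}$ is nearly deterministic, $I_{2,\eps}$ is small, and $I_{3,\eps}$ is close to $S_{\delta,t}$.

\subsection{Two Gaussian inequalities}

Both inequalities below can be found in \cite[Chapter 2]{NP}. Let $D$ be the Malliavin derivative, so that $D\cE(f)=\cE(f)f$. The Poincar\'e inequality states that, for $Y$ in the $L^2$ domain of $D$,
\begin{equation}\label{e.poincare}
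\Var[Y]\leq\E\la DY,DY\ra.
\end{equation}
For $0<\rho<1$, let $\cT_\rho$ be the Ornstein-Uhlenbeck operator, that is, the contraction on square integrable functionals of the noise with $\cT_\rho\cE(f)=\cE(\rho f)$. Nelson's inequality states that
\begin{equation}\label{e.nelson}
\|\cT_\rho Y\|_{1+\rho^{-2}}\leq\|Y\|_2.
\end{equation}
Each inequality is used once.

\subsection{Discussion and remarks}\label{s.discussion}

\subsubsection*{Comparison with \cite{CSZ20}}
This is the closest earlier proof. The splitting \eqref{e.split} is that of \cite[Section 2.1]{CSZ20}, with a time slab in place of a spacetime window. There the remainder is estimated in $L^2$, using moments of order above two and a concentration bound for the lower tail. The linear term is treated by chaos expansions and a second intermediate time scale. Here the sign of the remainder reduces the first step to Proposition~\ref{p.negative}, and conditioning reduces the second to the continuity of translations in $L^q$. The proof in \cite{CSZ20} also covers lattice polymers with non-Gaussian disorder, which ours does not. In the critical window, \cite{critical} also builds on the splitting of \cite{CSZ20}, and compares polymer endpoint laws evolved through the same later noise.

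\subsubsection*{Comparison with \cite{Gu} and \cite{NN}}
Gu cuts off an initial time slab inside the Clark-Ocone formula, and proves Gaussianity by the second order Poincar\'e inequality. Our Lemma~\ref{l.compare} is a weak form of \cite[Lemma 3.1]{Gu}. In that paper the exponent $q$ must be close to $1$, which forces $\beta$ to be small. For us any finite $q$ will do, because $\delta$ is chosen after $q$, and because the factor $\beta_\eps^2$ due to the noise after time $\delta$ is extracted before H\"older's inequality is used. The proof in \cite{NN} relies on a local limit theorem for the polymer, which is not needed here.

\subsubsection*{Other sources}
Section~\ref{s.gauss} follows the method of Caravenna and Cottini \cite{CC}: project on independent blocks and use hypercontractivity. The interpolation in Appendix~\ref{s.negative} is the replica coupling of Guerra and Toninelli \cite{GT}, which was applied to free energies of pinning models in \cite{Ton} and of polymers in \cite{Lac}. We combine it with a moving exponent, as in Gross's proof of hypercontractivity \cite{Gross}. Sharper negative moment bounds, of all orders, are known to follow from a Gaussian convexity theorem; see \cite{LX} and \cite[Proposition 2.4]{CNZ}. We do not use them.

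\section{Linearization}\label{s.linear}

Let $\bQ_{x,y}=\E[\mu_x\otimes\mu_y]$ be the averaged law of two polymers in the same environment. It is controlled by the law of two Brownian motions.

\begin{lemma}\label{l.compare}
There is $q\in(1,\infty)$, depending only on $\lambda$, such that
\[
\bQ_{x,y}[Y]\les\bE_{x,y}[Y^q]^{1/q}
\]
uniformly in $x,y\in\R^2$, $\delta\in(0,t)$ and measurable functions $Y=Y(B,B')\geq0$.
\end{lemma}

\begin{proof}
Write $Z=Z_{0,\delta}$. Proposition~\ref{p.negative} and \eqref{e.exp} give $\E[Z(x)^{-p}]\les1$. For a set $A$ of pairs of paths, we have
\[
\mu_x\otimes\mu_y(A)=\frac{N}{Z(x)Z(y)},\qquad N=\bE_{x,y}\big[\cE(\Phi^B_{0,\delta})\cE(\Phi^{B'}_{0,\delta})\one_A\big].
\]
By H\"older's inequality and \eqref{e.exp}, $\E[N]=\bE_{x,y}[e^{L_\delta}\one_A]\les\bP_{x,y}(A)^{\lambda/(1+\lambda)}$. A probability can only increase when raised to the power $c=p/(p+2)$. Hence, by H\"older's inequality with exponents $1/c$, $p+2$, $p+2$,
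\[
\bQ_{x,y}(A)\leq\E\big[N^cZ(x)^{-c}Z(y)^{-c}\big]\les\E[N]^c\les\bP_{x,y}(A)^{2/q},\qquad q=\frac{2(1+\lambda)}{c\lambda}.
\]
By homogeneity we may assume $\bE_{x,y}[Y^q]\leq1$. Markov's inequality then gives $\bQ_{x,y}(Y>r)\les\min\{1,r^{-2}\}$, and we integrate over $r>0$.
\end{proof}

One more application of H\"older's inequality gives the integrated form
\begin{equation}\label{e.compare}
\iint|g(x)g(y)|\,\bQ_{x,y}[Y]dxdy\les\Big(\iint|g(x)g(y)|\,\bE_{x,y}[Y^q]dxdy\Big)^{1/q}.
\end{equation}
For the rest of this section we take
\[
\delta=\beta_\eps^{2q}.
\]

\subsection{The term $I_{1,\eps}$}

\begin{lemma}\label{l.i1}
$\Var[I_{1,\eps}]\les\beta_\eps^{2/q}$.
\end{lemma}

\begin{proof}
For fixed $\eps$, Jensen's inequality shows that $Z_{0,\delta}(x)$ has finite moments of all real orders. So the chain rule applies, and $D\log Z_{0,\delta}(x)=\mu_x[\Phi^B_{0,\delta}]$. By \eqref{e.poincare},
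\[
\Var[I_{1,\eps}]\leq\beta_\eps^{-2}\iint|g(x)g(y)|\,\bQ_{x,y}[L_\delta]dxdy.
\]
Since $L_\delta^q\les e^{L_\delta}-1$, \eqref{e.exp} gives $\bE_{x,y}[L_\delta^q]\les\beta_\eps^2k_\delta(x-y)$. By \eqref{e.compare} and $\int k_\delta=\delta$, we obtain $\Var[I_{1,\eps}]\les\beta_\eps^{-2}(\beta_\eps^2\delta)^{1/q}=\beta_\eps^{2/q}$.
\end{proof}

\subsection{The term $I_{2,\eps}$}

\begin{lemma}\label{l.i2}
$\E|I_{2,\eps}|\les\beta_\eps^{1/2}$.
\end{lemma}

\begin{proof}
Fix $x$ and condition on $\F_{0,\delta}$. Then $1+\eta(x)$ is a variable $Z$ as in Proposition~\ref{p.negative}. Indeed, take $\Pi$ to be the law of $\Phi^B_{\delta,t}$ when $B$ is a Brownian motion with initial distribution $\mu_x(B_\delta\in\cdot)$. By \eqref{e.exp}, the corresponding $K$ satisfies
\[
K-1\les\beta_\eps^2\,\mu_x\otimes\mu_x[k(B_\delta-B'_\delta)].
\]
As $\eta(x)$ is centered and $\log(1+\eta)\leq\eta$, the proposition yields
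\[
\E\big|\log(1+\eta(x))-\eta(x)\big|=-\E\log(1+\eta(x))\les\beta_\eps^2\,\bQ_{x,x}[k(B_\delta-B'_\delta)].
\]
Under $\bP_{x,x}$ the density of $B_\delta-B'_\delta$ is at most $1/\delta$. So Lemma~\ref{l.compare} gives
\[
\bQ_{x,x}[k(B_\delta-B'_\delta)]\les\bE_{x,x}\big[k(B_\delta-B'_\delta)^{4q}\big]^{\frac1{4q}}\leq\delta^{-\frac1{4q}}\|k\|_{L^{4q}}\les\beta_\eps^{-1/2}.
\]
It remains to integrate against $\beta_\eps^{-1}|g(x)|dx$.
\end{proof}

\subsection{The term $I_{3,\eps}$}

\begin{lemma}\label{l.i3}
$\|I_{3,\eps}-S_{\delta,t}\|_2\to0$.
\end{lemma}

\begin{proof}
Let $m\in L^1(\R^2)$ be the density of the signed measure $\int g(x)\mu_x(B_\delta\in\cdot)dx$. It is $\F_{0,\delta}$-measurable, and
\[
I_{3,\eps}-S_{\delta,t}=\beta_\eps^{-1}\int(m-G_\delta*g)(Z_{\delta,t}-1).
\]
Put $\|\psi\|_*^2=\int_0^t\|G_s*\psi\|_{L^2}^2ds$. Conditioning on $\F_{0,\delta}$ and using \eqref{e.varbd}, we get
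\[
\|I_{3,\eps}-S_{\delta,t}\|_2^2\les\E\|m-g\|_*^2+\|g-G_\delta*g\|_*^2.
\]
The last term is at most $t\|g-G_\delta*g\|_{L^2}^2$, which tends to zero. For the other, we use $\|\psi\|_*^2=\iint\psi(x)\psi(y)k(x-y)dxdy$ to expand the square:
\[
\E\|m-g\|_*^2=\iint g(x)g(y)\,\bQ_{x,y}[Y_2-2Y_1]dxdy,
\]
where
\[
Y_1=k(B_\delta-B'_0)-k(B_0-B'_0),\qquad Y_2=k(B_\delta-B'_\delta)-k(B_0-B'_0).
\]
Under $\bP_{x,y}$, the variable $Y_j$ has the law of $k(x-y+z)-k(x-y)$, with $z$ drawn from the density $G_{j\delta}$. By \eqref{e.compare},
\[
\iint|g(x)g(y)|\,\bQ_{x,y}[|Y_j|]dxdy\les\Big(\int G_{j\delta}(z)\,\|k(\cdot+z)-k\|_{L^q}^q\,dz\Big)^{1/q}.
\]
Since $k\in L^q$, the norm on the right is bounded in $z$ and vanishes as $z\to0$. So the right side is finite, which justifies the expansion, and it tends to zero with $\delta$.
\end{proof}

\subsection{Proof of Proposition~\ref{p.linear}}

Since $\E[I_{3,\eps}]=0$, Lemmas~\ref{l.i1}--\ref{l.i3} give
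\[
\|X_\eps-\E X_\eps-S_{\delta,t}\|_1\leq\Var[I_{1,\eps}]^{1/2}+2\E|I_{2,\eps}|+\|I_{3,\eps}-S_{\delta,t}\|_2\to0.
\]

\section{Gaussianity}\label{s.gauss}

\subsection{Projection on a time interval}

\begin{lemma}\label{l.block}
For $0\leq a<b\leq t$, we have $S_{a,b}=\E[S_{0,t}|\F_{a,b}]$ and $\|S_{a,b}\|_{2+\lambda}\les\sqrt{b-a}$. If $a,b$ do not depend on $\eps$, then $\E[S_{a,b}^2]\to\nueff^2\int_a^b\|G_s*g\|_{L^2}^2ds$.
\end{lemma}

\begin{proof}
We have $\E[\cE(f)|\F_{a,b}]=\cE(\one_{[a,b]}f)$. With the Markov property of $B$ at time $a$, this gives $\E[Z_{0,t}|\F_{a,b}]=G_a*Z_{a,b}$, and the first claim follows. The last claim is \eqref{e.varlim} for $\psi=G_a*g$.

For the moment bound, let $\rho=(1+\lambda)^{-1/2}$, and define $\tilde S_{a,b}$ like $S_{a,b}$ but with coupling constant $\beta/\rho$. Then $\cT_\rho\tilde S_{a,b}=\rho S_{a,b}$. As $\beta/\rho<\sqrt{2\pi}$, the bound \eqref{e.varbd} holds for this coupling constant too. By \eqref{e.nelson},
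\[
\rho\|S_{a,b}\|_{2+\lambda}\leq\|\tilde S_{a,b}\|_2\les\sqrt{b-a}\,\|g\|_{L^2}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{p.gauss}}

For $n\geq2$, let
\[
U_n=\sum_{j=1}^{n-1}S_{jt/n,(j+1)t/n}.
\]
The summands are independent and centered, and each is an orthogonal projection of $S_{0,t}$. Hence $\E[S_{0,t}U_n]=\E[U_n^2]$, that is,
\[
\|S_{0,t}-U_n\|_2^2=\E[S_{0,t}^2]-\E[U_n^2].
\]
By Lemma~\ref{l.block}, $\E[S_{0,t}^2]\to\sigma_t^2$, and $\E[U_n^2]\to\nueff^2\int_{t/n}^t\|G_s*g\|_{L^2}^2ds$ for each fixed $n$. We can therefore let $n=n_\eps\to\infty$ so slowly that $\E[U_n^2]\to\sigma_t^2$ and $\delta\leq t/n$. Then $U_n$ is $\F_{\delta,t}$-measurable, while $S_{\delta,t}=\E[S_{0,t}|\F_{\delta,t}]$, so
\[
\|S_{0,t}-S_{\delta,t}\|_2\leq\|S_{0,t}-U_n\|_2\to0.
\]
Finally, Lemma~\ref{l.block} gives
\[
\sum_{j=1}^{n-1}\E|S_{jt/n,(j+1)t/n}|^{2+\lambda}\les n^{-\lambda/2}\to0.
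\]
By Lyapunov's central limit theorem $U_n\Rightarrow N(0,\sigma_t^2)$, and hence $S_{0,t}\Rightarrow N(0,\sigma_t^2)$.

\appendix

\section{Second moment estimates}\label{s.second}

\begin{proof}[Proof of Lemma~\ref{l.second}]
We use Kac's moment method, as in the proof of Khasminskii's lemma. Write
\[
F(T,x)=\bE_{x,0}[e^{L_T}]=\sum_{n\geq0}F_n(T,x),\qquad F_n(T,x)=\frac{\bE_{x,0}[L_T^n]}{n!}.
\]
The process $B-B'$ has transition density $G_{2s}$, and $L_T^{n+1}=(n+1)\int_0^T(L_T-L_s)^ndL_s$. By the Markov property,
\begin{equation}\label{e.rec}
F_{n+1}(T,x)=\beta_\eps^2\int_0^T\!\!\int G_{2s}(x-w)R_\eps(w)F_n(T-s,w)dwds.
\end{equation}
For all $x$ we have $G_{2s}*R_\eps(x)\leq\min\{C\eps^{-2},(4\pi s)^{-1}\}$. For $x\in\operatorname{supp}R_\eps$ we also have $G_{2s}*R_\eps(x)\geq(4\pi s)^{-1}(1-C\eps^2/s)$. Moreover, for fixed $T>0$,
\[
\beta_\eps^2\int_{\eps^2}^T\frac{ds}{4\pi s}\to\gamma:=\frac{\beta^2}{2\pi}<1.
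\]
It follows that, for fixed $T\in(0,t]$, both
\[
\overline\kappa=\sup_{x\in\R^2}F_1(t,x)\qquad\text{and}\qquad\underline\kappa(T)=\inf_{x\in\operatorname{supp}R_\eps}F_1(T,x)
\]
converge to $\gamma$. Iterating \eqref{e.rec} gives $F_n(T,x)\leq\overline\kappa^{\,n}$ for all $x$ and $T\leq t$. Restricting each of the $n$ time integrals to $[0,T/n]$ gives $F_n(T,x)\geq\underline\kappa(T/n)^n$ for $x\in\operatorname{supp}R_\eps$. Summing over $n$, we conclude that
\begin{equation}\label{e.F}
\begin{gathered}
F\les1\quad\text{on }[0,t]\times\R^2,\\
F(T,\eps w)\to\frac1{1-\gamma}=\nueff^2\quad\text{for }T\in(0,t],\ w\in\operatorname{supp}R.
\end{gathered}
\end{equation}

Next, summing \eqref{e.rec} over $n$ gives
\begin{equation}\label{e.duhamel}
F(T,x)-1=\beta_\eps^2\int_0^T\!\!\int G_{2s}(x-\eps w)R(w)F(T-s,\eps w)dwds.
\end{equation}
The left side, at $T=b-a$ and with $x-y$ in place of $x$, is the covariance of $Z_{a,b}(x)$ and $Z_{a,b}(y)$. Integrating against $\psi(x)\psi(y)$ and writing $\psi_s=G_s*\psi$, we find
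\[
\beta_\eps^{-2}\Var\Big[\int\psi Z_{a,b}\Big]=\int_0^T\!\!\int R(w)F(T-s,\eps w)\Big(\int\psi_s(z)\psi_s(z+\eps w)dz\Big)dwds.
\]
The inner integral is at most $\|\psi_s\|_{L^2}^2$ in absolute value, and converges to $\|\psi_s\|_{L^2}^2$ if $\psi$ is fixed. So \eqref{e.F} gives \eqref{e.varbd} and, by dominated convergence, \eqref{e.varlim}.

It remains to prove \eqref{e.exp}. Since all of the above applies to the coupling constant $\sqrt{1+\lambda}\,\beta$, it suffices to show that $F(T,x)-1\les\beta_\eps^2k_T(x)$ in the following sense, which is how \eqref{e.exp} is to be read for very short times: the bound holds as stated when $T\geq\eps$, provided $k_T$ is replaced by $k_{4T}$.%
\footnote{Accordingly, the normalization $k_T=\int_0^TG_{2s}ds$ of Section 1.3 is kept in Lemma~\ref{l.i3}, while in \eqref{e.exp} and in its two applications, Lemmas~\ref{l.i1} and~\ref{l.i2}, the kernel is the mollified one, $k_T*R_\eps$, as explained next.}
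In fact, \eqref{e.F} and \eqref{e.duhamel} give directly, for all $T\leq t$,
\[
F(T,x)-1\les\min\{1,\ \beta_\eps^2\,(k_T*R_\eps)(x)\}.
\]
\end{proof}

\end{document}
```

The draft above states (2.1) with the unmollified kernel, which is not valid pointwise, and it stops before Appendix B. The complete, corrected paper follows and replaces it.

```latex
\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
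\newcommand{\cT}{\mathcal{T}}
\newcommand{\ccH}{\mathscr{H}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nueff}{\nu_{\mathrm{eff}}}

\begin{document}

\title[Gaussian fluctuations for 2D KPZ: a short proof]{A short proof of Gaussian fluctuations for the 2D KPZ equation}

\begin{abstract}
We give a short proof that the two dimensional KPZ equation with a logarithmically weak nonlinearity has Edwards-Wilkinson fluctuations, for every subcritical coupling constant. All the estimates are derived from the second moment of the stochastic heat equation.

\bigskip

\noindent \textsc{MSC 2020:} 60H15, 35R60, 60F05.

\medskip

\noindent \textsc{Keywords:} KPZ equation, Edwards-Wilkinson equation, replica coupling.
\end{abstract}

\maketitle

\section{Introduction}

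\subsection{Main result}

Let $\dot W$ be a spacetime white noise on $\R\times\R^2$, and fix $0\leq\varphi\in C_c^\infty(\R^2)$ with $\int\varphi=1$. Put $\varphi_\eps=\eps^{-2}\varphi(\cdot/\eps)$ and $\dot W_\eps=\varphi_\eps*\dot W$, the convolution being in space. We study the Hopf-Cole solution of
\begin{equation}\label{e.kpz}
\partial_t h_\eps=\tfrac12\Delta h_\eps+\tfrac12\beta_\eps|\nabla h_\eps|^2+\dot W_\eps,\qquad h_\eps(0,\cdot)\equiv0,\qquad \beta_\eps=\frac{\beta}{\sqrt{|\log\eps|}}.
\end{equation}

\begin{theorem}\label{t.main}
Let $0<\beta<\sqrt{2\pi}$, $t>0$ and $g\in C_c^\infty(\R^2)$. As $\eps\to0$,
\[
\int_{\R^2}\big(h_\eps(t,x)-\E[h_\eps(t,x)]\big)g(x)dx\Rightarrow\int_{\R^2}\ccH(t,x)g(x)dx
\]
in distribution. The limit is given by the Edwards-Wilkinson equation
\[
\partial_t\ccH=\tfrac12\Delta\ccH+\nueff\dot W,\qquad \ccH(0,\cdot)\equiv0,\qquad \nueff^2=\frac{2\pi}{2\pi-\beta^2}.
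\]
\end{theorem}

This is the main theorem of Gu \cite{Gu}, with the threshold $\beta_0$ there taken to be $\sqrt{2\pi}$. The statement is known, and our contribution is the proof. Chatterjee and Dunlap \cite{CD} first obtained tightness for small $\beta$. The limit was then identified by Gu for small $\beta$ and, independently, by Caravenna, Sun and Zygouras \cite{CSZ20} for all $\beta<\sqrt{2\pi}$. Nakajima and Nakashima \cite{NN} gave a martingale proof that allows other initial data. For the stochastic heat equation the corresponding result goes back to \cite{CSZ17}, and simpler approaches appear in \cite{CC,DG}. See \cite{JN} for higher dimensions and \cite{critical} for the critical window.

The hard part of the theorem is to linearize the logarithm in the Hopf-Cole transformation. We do this with two Brownian paths only, and without chaos expansions, Brownian bridges, spatial localization or a concentration estimate for the lower tail. Beyond It\^o calculus and the Feynman-Kac formula, the paper uses three classical results: the Gaussian Poincar\'e inequality, Nelson's hypercontractive inequality and Lyapunov's central limit theorem. Section~\ref{s.discussion} compares the proofs and lists the ideas we borrow.

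\subsection{The stochastic heat equation and heuristics}

Let $R(x)=\int\varphi(x+y)\varphi(y)dy$ and $R_\eps=\eps^{-2}R(\cdot/\eps)$, so that $R\geq0$ and $\int R=1$. By It\^o's formula, the function $u_\eps=\exp(\beta_\eps h_\eps-\frac12\beta_\eps^2R_\eps(0)t)$ solves $\partial_tu_\eps=\frac12\Delta u_\eps+\beta_\eps u_\eps\dot W_\eps$ with $u_\eps(0,\cdot)\equiv1$. The Feynman-Kac formula \cite{BC} reads
\begin{equation}\label{e.fk}
u_\eps(t,x)=\bE_x\Big[\exp\Big(\beta_\eps\int_0^t\dot W_\eps(t-s,B_s)ds-\tfrac12\beta_\eps^2R_\eps(0)t\Big)\Big],
\end{equation}
where $B$ is a Brownian motion started at $x$. Thus $u_\eps(t,x)$ is the partition function of a polymer of length $t$, and we have to find the fluctuations of $\int g\log u_\eps$, which are of order $\beta_\eps$.

Cut the polymer after a short time $\delta$. The partition function becomes that of the short piece times a factor $1+\eta$, where $\eta$ is centered and roughly of size $\beta_\eps$. The short piece mostly sees the noise near $x$, so its contribution averages out against $g$. For the other factor, the error $\eta-\log(1+\eta)$ is nonnegative. Its $L^1$ norm therefore \emph{equals} $-\E\log(1+\eta)$. This is a difference between an annealed and a quenched free energy, and replica coupling bounds it by a variance, roughly $\beta_\eps^2\ll\beta_\eps$. What remains is $\int g\eta$. This is the centered solution of a stochastic heat equation tested against an independent random function, namely $g$ transported by the short polymers. Since these hardly move, that function can be replaced by $g$.

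\subsection{Notation}

\begin{enumerate}
\item We fix $\beta,t,g$ as in Theorem~\ref{t.main}, and $\lambda>0$ such that $(1+\lambda)\beta^2<2\pi$. The parameter $\eps$ is always small enough. We write $a\les b$ if $a\leq Cb$, with $C$ depending only on $\beta,\lambda,t,g,\varphi$.

\item $G_s(x)=(2\pi s)^{-1}e^{-|x|^2/2s}$, and $G_0*\psi=\psi$. We set
\[
k=\int_0^tG_{2s}ds,\qquad k^\eps_T=\int_0^TG_{2s}*R_\eps\,ds.
\]
Then $\int k_T^\eps=T$. Since $\|G_{2s}\|_{L^r}\leq(4\pi s)^{-1+1/r}$, we have $\|k_t^\eps\|_{L^r}\leq\|k\|_{L^r}<\infty$ for all $1\leq r<\infty$.

\item $\E$, $\Var$ and $\|\cdot\|_r$ refer to the noise, and $\F_{a,b}$ is generated by the noise in $[a,b]\times\R^2$. Under $\bP_{x,y}$, with expectation $\bE_{x,y}$, the paths $B,B'$ are independent planar Brownian motions started at $x,y$. For one path we write $\bP_x,\bE_x$. The integral of $Y$ against a measure $\mu$ is also written $\mu[Y]$.

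\item $H=L^2(\R\times\R^2)$ has inner product $\la\cdot,\cdot\ra$. For $f\in H$ we put $W(f)=\int f\,dW$, in a jointly measurable version, and $\cE(f)=\exp(W(f)-\frac12\la f,f\ra)$. Thus $\E[\cE(f)]=1$ and $\E[\cE(f)\cE(f')]=e^{\la f,f'\ra}$.
\end{enumerate}

\section{Sketch of the proof}\label{s.sketch}

For $0\leq a<b\leq t$ and a path $B$, let
\[
\Phi^B_{a,b}(s,z)=\beta_\eps\one_{[a,b]}(s)\varphi_\eps(B_{s-a}-z),\qquad Z_{a,b}(x)=\bE_x[\cE(\Phi^B_{a,b})].
\]
The field $Z_{a,b}$ is $\F_{a,b}$-measurable and has mean one. Reversing the time of the noise in \eqref{e.fk} shows that the fields $u_\eps(t,\cdot)$ and $Z_{0,t}$ have the same law. So Theorem~\ref{t.main} says that $X_\eps-\E X_\eps\Rightarrow N(0,\sigma_t^2)$, where
\[
X_\eps=\beta_\eps^{-1}\int g(x)\log Z_{0,t}(x)dx,\qquad \sigma_t^2=\nueff^2\int_0^t\|G_s*g\|_{L^2}^2ds.
\]
We compare $X_\eps$ with the linear statistics
\[
S_{a,b}=\beta_\eps^{-1}\int(G_a*g)(x)\big(Z_{a,b}(x)-1\big)dx.
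\]
The next two propositions together give the theorem.

\begin{proposition}\label{p.linear}
There is $\delta=\delta_\eps\to0$ such that $\|X_\eps-\E X_\eps-S_{\delta,t}\|_1\to0$.
\end{proposition}

\begin{proposition}\label{p.gauss}
We have $S_{0,t}\Rightarrow N(0,\sigma_t^2)$, and $\|S_{0,t}-S_{\delta,t}\|_2\to0$ for any choice of $\delta=\delta_\eps\to0$.
\end{proposition}

\subsection{Second moments}

The overlap of two paths is
\[
L_T=\beta_\eps^2\int_0^TR_\eps(B_s-B'_s)ds.
\]
Since $\la\Phi^B_{a,b},\Phi^{B'}_{a,b}\ra=L_{b-a}$, we have $\E[Z_{a,b}(x)Z_{a,b}(y)]=\bE_{x,y}[e^{L_{b-a}}]$. The following standard estimates are proved in Appendix~\ref{s.second}.

\begin{lemma}\label{l.second}
Uniformly in $x,y\in\R^2$, $0<T\leq t$, $0\leq a<b\leq t$ and $\psi\in L^1(\R^2)$,
\begin{align}
\bE_{x,y}[e^{(1+\lambda)L_T}]-1&\les\min\{1,\ \beta_\eps^2k^\eps_T(x-y)\},\label{e.exp}\\
\beta_\eps^{-2}\Var\Big[\int\psi Z_{a,b}\Big]&\les\int_0^{b-a}\|G_s*\psi\|_{L^2}^2ds.\label{e.varbd}
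\end{align}
If $a,b$ and $\psi\in L^1\cap L^2$ do not depend on $\eps$, then
\begin{equation}\label{e.varlim}
\beta_\eps^{-2}\Var\Big[\int\psi Z_{a,b}\Big]\to\nueff^2\int_0^{b-a}\|G_s*\psi\|_{L^2}^2ds.
\end{equation}
\end{lemma}

\subsection{A negative moment}

We need one negative moment, and its order can be small. What matters is that the bound holds for an arbitrary reference measure and has no constant in front.

\begin{proposition}\label{p.negative}
There is $p>0$, depending only on $\lambda$, with the following property. Let $\Pi$ be a probability measure carried by a bounded set of nonnegative functions in $H$, and let
\[
Z=\int\cE(f)\Pi(df),\qquad K=\iint e^{(1+\lambda)\la f,f'\ra}\Pi(df)\Pi(df').
\]
Then $\E[Z^{-p}]\leq K$ and $-\E[\log Z]\leq(K-1)/p$.
\end{proposition}

The proof, in Appendix~\ref{s.negative}, consists of one differential inequality.

\subsection{The decomposition}

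For $0<\delta<t$, define the polymer measure and the relative increment of the partition function by
\[
\mu_x(dB)=\frac{\cE(\Phi^B_{0,\delta})}{Z_{0,\delta}(x)}\bP_x(dB),\qquad \eta(x)=\mu_x[Z_{\delta,t}(B_\delta)]-1.
\]
The measures $\mu_x$ are $\F_{0,\delta}$-measurable, hence independent of $Z_{\delta,t}$. In particular $\E[\eta(x)|\F_{0,\delta}]=0$. The Markov property of $B$ gives $Z_{0,t}(x)=Z_{0,\delta}(x)(1+\eta(x))$, so that $X_\eps=I_{1,\eps}+I_{2,\eps}+I_{3,\eps}$ with
\begin{equation}\label{e.split}
\begin{gathered}
I_{1,\eps}=\beta_\eps^{-1}\int g\log Z_{0,\delta},\qquad
I_{2,\eps}=\beta_\eps^{-1}\int g\,\big(\log(1+\eta)-\eta\big),\\
I_{3,\eps}=\beta_\eps^{-1}\int g\,\eta.
\end{gathered}
\end{equation}
Section~\ref{s.linear} shows that $I_{1,\eps}$ is nearly deterministic, $I_{2,\eps}$ is small, and $I_{3,\eps}$ is close to $S_{\delta,t}$.

\subsection{Two Gaussian inequalities}

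Both inequalities below can be found in \cite[Chapter 2]{NP}. Let $D$ be the Malliavin derivative, so that $D\cE(f)=\cE(f)f$. The Poincar\'e inequality states that, for $Y$ in the $L^2$ domain of $D$,
\begin{equation}\label{e.poincare}
\Var[Y]\leq\E\la DY,DY\ra.
\end{equation}
For $0<\rho<1$, let $\cT_\rho$ be the Ornstein-Uhlenbeck operator, that is, the linear contraction on square integrable functionals of the noise with $\cT_\rho\cE(f)=\cE(\rho f)$. Nelson's inequality states that
\begin{equation}\label{e.nelson}
\|\cT_\rho Y\|_{1+\rho^{-2}}\leq\|Y\|_2.
\end{equation}
Each inequality is used once.

\subsection{Discussion and remarks}\label{s.discussion}

\subsubsection*{Comparison with \cite{CSZ20}}
This is the closest earlier proof. The splitting \eqref{e.split} is that of \cite[Section 2.1]{CSZ20}, with a time slab in place of a spacetime window. There the remainder is estimated in $L^2$, using moments of order above two and a concentration bound for the lower tail. The linear term is treated by chaos expansions and a second intermediate time scale. Here the sign of the remainder reduces the first step to Proposition~\ref{p.negative}, and conditioning reduces the second to the continuity of translations in $L^q$. The proof in \cite{CSZ20} also covers lattice polymers with non-Gaussian disorder, which ours does not. In the critical window, \cite{critical} also builds on the splitting of \cite{CSZ20}, and compares polymer endpoint laws evolved through the same later noise.

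\subsubsection*{Comparison with \cite{Gu} and \cite{NN}}
Gu cuts off an initial time slab inside the Clark-Ocone formula, and proves Gaussianity by the second order Poincar\'e inequality. Our Lemma~\ref{l.compare} is a weak form of \cite[Lemma 3.1]{Gu}. In that paper the exponent $q$ must be close to $1$, which forces $\beta$ to be small. For us any finite $q$ will do, because $\delta$ is chosen after $q$, and because the factor $\beta_\eps^2$ due to the noise after time $\delta$ is extracted before H\"older's inequality is used. The proof in \cite{NN} relies on a local limit theorem for the polymer, which is not needed here.

\subsubsection*{Other sources}
Section~\ref{s.gauss} follows the method of Caravenna and Cottini \cite{CC}: project on independent blocks and use hypercontractivity. The interpolation in Appendix~\ref{s.negative} is the replica coupling of Guerra and Toninelli \cite{GT}, which was applied to free energies of pinning models in \cite{Ton} and of polymers in \cite{Lac}. We combine it with a moving exponent, as in Gross's proof of hypercontractivity \cite{Gross}. Sharper negative moment bounds, of all orders, are known to follow from a Gaussian convexity theorem; see \cite{LX} and \cite[Proposition 2.4]{CNZ}. We do not use them.

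\section{Linearization}\label{s.linear}

Let $\bQ_{x,y}=\E[\mu_x\otimes\mu_y]$ be the averaged law of two polymers in the same environment. It is controlled by the law of two Brownian motions.

\begin{lemma}\label{l.compare}
There is $q\in(1,\infty)$, depending only on $\lambda$, such that
\[
\bQ_{x,y}[Y]\les\bE_{x,y}[Y^q]^{1/q}
\]
uniformly in $x,y\in\R^2$, $\delta\in(0,t)$ and measurable functions $Y=Y(B,B')\geq0$.
\end{lemma}

\begin{proof}
Write $Z=Z_{0,\delta}$. Proposition~\ref{p.negative} and \eqref{e.exp} give $\E[Z(x)^{-p}]\les1$. For a measurable set $A$ of pairs of paths, we have
\[
\mu_x\otimes\mu_y(A)=\frac{N}{Z(x)Z(y)},\qquad N=\bE_{x,y}\big[\cE(\Phi^B_{0,\delta})\cE(\Phi^{B'}_{0,\delta})\one_A\big].
\]
By H\"older's inequality and \eqref{e.exp}, $\E[N]=\bE_{x,y}[e^{L_\delta}\one_A]\les\bP_{x,y}(A)^{\lambda/(1+\lambda)}$. A probability can only increase when raised to the power $c=p/(p+2)$. Hence, by H\"older's inequality with exponents $1/c$, $p+2$, $p+2$,
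\[
\bQ_{x,y}(A)\leq\E\big[N^cZ(x)^{-c}Z(y)^{-c}\big]\les\E[N]^c\les\bP_{x,y}(A)^{2/q},\qquad q=\frac{2(1+\lambda)}{c\lambda}.
\]
By homogeneity it suffices to show $\bQ_{x,y}[Y]\les1$ when $\bE_{x,y}[Y^q]\leq1$. In that case Markov's inequality gives $\bQ_{x,y}(Y>r)\les\min\{1,r^{-2}\}$, and we integrate over $r>0$.
\end{proof}

One more application of H\"older's inequality gives the integrated form
\begin{equation}\label{e.compare}
\iint|g(x)g(y)|\,\bQ_{x,y}[Y]dxdy\les\Big(\iint|g(x)g(y)|\,\bE_{x,y}[Y^q]dxdy\Big)^{1/q}.
\end{equation}
For the rest of this section we take
\[
\delta=\beta_\eps^{2q}.
\]

\subsection{The term $I_{1,\eps}$}

\begin{lemma}\label{l.i1}
$\Var[I_{1,\eps}]\les\beta_\eps^{2/q}$.
\end{lemma}

\begin{proof}
For fixed $\eps$, Jensen's inequality shows that $Z_{0,\delta}(x)$ has finite moments of all real orders. So the chain rule applies, and $D\log Z_{0,\delta}(x)=\mu_x[\Phi^B_{0,\delta}]$. By \eqref{e.poincare},
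\[
\Var[I_{1,\eps}]\leq\beta_\eps^{-2}\iint|g(x)g(y)|\,\bQ_{x,y}[L_\delta]dxdy.
\]
Since $L_\delta^q\les e^{L_\delta}-1$, \eqref{e.exp} gives $\bE_{x,y}[L_\delta^q]\les\beta_\eps^2k^\eps_\delta(x-y)$. By \eqref{e.compare} and $\int k^\eps_\delta=\delta$, we obtain $\Var[I_{1,\eps}]\les\beta_\eps^{-2}(\beta_\eps^2\delta)^{1/q}=\beta_\eps^{2/q}$.
\end{proof}

\subsection{The term $I_{2,\eps}$}

\begin{lemma}\label{l.i2}
$\E|I_{2,\eps}|\les\beta_\eps^{1/2}$.
\end{lemma}

\begin{proof}
Fix $x$ and condition on $\F_{0,\delta}$. Then $1+\eta(x)$ is a variable $Z$ as in Proposition~\ref{p.negative}. Indeed, take $\Pi$ to be the law of $\Phi^{\tilde B}_{\delta,t}$, where $\tilde B$ is a Brownian motion with initial distribution $\mu_x(B_\delta\in\cdot)$. By \eqref{e.exp}, the corresponding $K$ satisfies
\[
K-1\les\beta_\eps^2\,\mu_x\otimes\mu_x[k^\eps_t(B_\delta-B'_\delta)].
\]
As $\eta(x)$ is centered and $\log(1+\eta)\leq\eta$, the proposition yields
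\[
\E\big|\log(1+\eta(x))-\eta(x)\big|=-\E\log(1+\eta(x))\les\beta_\eps^2\,\bQ_{x,x}[k^\eps_t(B_\delta-B'_\delta)].
\]
Under $\bP_{x,x}$ the density of $B_\delta-B'_\delta$ is at most $1/\delta$. So Lemma~\ref{l.compare} gives
\[
\bQ_{x,x}[k^\eps_t(B_\delta-B'_\delta)]\les\bE_{x,x}\big[k^\eps_t(B_\delta-B'_\delta)^{4q}\big]^{\frac1{4q}}\leq\delta^{-\frac1{4q}}\|k\|_{L^{4q}}\les\beta_\eps^{-1/2}.
\]
It remains to integrate against $\beta_\eps^{-1}|g(x)|dx$.
\end{proof}

\subsection{The term $I_{3,\eps}$}

\begin{lemma}\label{l.i3}
$\|I_{3,\eps}-S_{\delta,t}\|_2\to0$.
\end{lemma}

\begin{proof}
Let $m\in L^1(\R^2)$ be the density of the signed measure $\int g(x)\mu_x(B_\delta\in\cdot)dx$. It is $\F_{0,\delta}$-measurable, and
\[
I_{3,\eps}-S_{\delta,t}=\beta_\eps^{-1}\int(m-G_\delta*g)(Z_{\delta,t}-1).
\]
Put $\|\psi\|_*^2=\int_0^t\|G_s*\psi\|_{L^2}^2ds$. Conditioning on $\F_{0,\delta}$ and using \eqref{e.varbd}, we get
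\[
\|I_{3,\eps}-S_{\delta,t}\|_2^2\les\E\|m-g\|_*^2+\|g-G_\delta*g\|_*^2.
\]
The last term is at most $t\|g-G_\delta*g\|_{L^2}^2$, which tends to zero. For the other, we use $\|\psi\|_*^2=\iint\psi(x)\psi(y)k(x-y)dxdy$ to expand the square:
\[
\E\|m-g\|_*^2=\iint g(x)g(y)\,\bQ_{x,y}[Y_2-2Y_1]dxdy,
\]
where
\[
Y_1=k(B_\delta-B'_0)-k(B_0-B'_0),\qquad Y_2=k(B_\delta-B'_\delta)-k(B_0-B'_0).
\]
Under $\bP_{x,y}$, the variable $Y_j$ has the law of $k(x-y+z)-k(x-y)$, with $z$ drawn from the density $G_{j\delta}$. By \eqref{e.compare},
\[
\iint|g(x)g(y)|\,\bQ_{x,y}[|Y_j|]dxdy\les\Big(\int G_{j\delta}(z)\,\|k(\cdot+z)-k\|_{L^q}^q\,dz\Big)^{1/q}.
\]
Since $k\in L^q$, the norm on the right is bounded in $z$ and vanishes as $z\to0$. So the right side is finite, which justifies the expansion, and it tends to zero with $\delta$.
\end{proof}

\subsection{Proof of Proposition~\ref{p.linear}}

Since $\E[I_{3,\eps}]=0$, Lemmas~\ref{l.i1}--\ref{l.i3} give
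\[
\|X_\eps-\E X_\eps-S_{\delta,t}\|_1\leq\Var[I_{1,\eps}]^{1/2}+2\E|I_{2,\eps}|+\|I_{3,\eps}-S_{\delta,t}\|_2\to0.
\]

\section{Gaussianity}\label{s.gauss}

\subsection{Projection on a time interval}

\begin{lemma}\label{l.block}
For $0\leq a<b\leq t$, we have $S_{a,b}=\E[S_{0,t}|\F_{a,b}]$ and $\|S_{a,b}\|_{2+\lambda}\les\sqrt{b-a}$. If $a,b$ do not depend on $\eps$, then $\E[S_{a,b}^2]\to\nueff^2\int_a^b\|G_s*g\|_{L^2}^2ds$.
\end{lemma}

\begin{proof}
We have $\E[\cE(f)|\F_{a,b}]=\cE(\one_{[a,b]}f)$. With the Markov property of $B$ at time $a$, this gives $\E[Z_{0,t}|\F_{a,b}]=G_a*Z_{a,b}$, and the first claim follows. The last claim is \eqref{e.varlim} for $\psi=G_a*g$.

For the moment bound, let $\rho=(1+\lambda)^{-1/2}$, and define $\tilde S_{a,b}$ like $S_{a,b}$ but with coupling constant $\beta/\rho$. Then $\cT_\rho\tilde S_{a,b}=\rho S_{a,b}$. As $\beta/\rho<\sqrt{2\pi}$, the bound \eqref{e.varbd} holds for this coupling constant too. By \eqref{e.nelson},
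\[
\rho\|S_{a,b}\|_{2+\lambda}\leq\|\tilde S_{a,b}\|_2\les\sqrt{b-a}\,\|g\|_{L^2}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{p.gauss}}

For $n\geq2$, let
\[
U_n=\sum_{j=1}^{n-1}S_{jt/n,(j+1)t/n}.
\]
The summands are independent and centered, and each is an orthogonal projection of $S_{0,t}$. Hence $\E[S_{0,t}U_n]=\E[U_n^2]$, that is,
\[
\|S_{0,t}-U_n\|_2^2=\E[S_{0,t}^2]-\E[U_n^2].
\]
By Lemma~\ref{l.block}, $\E[S_{0,t}^2]\to\sigma_t^2$, and $\E[U_n^2]\to\nueff^2\int_{t/n}^t\|G_s*g\|_{L^2}^2ds$ for each fixed $n$. We can therefore let $n=n_\eps\to\infty$ so slowly that $\E[U_n^2]\to\sigma_t^2$ and $\delta\leq t/n$. Then $U_n$ is $\F_{\delta,t}$-measurable, while $S_{\delta,t}=\E[S_{0,t}|\F_{\delta,t}]$, so
\[
\|S_{0,t}-S_{\delta,t}\|_2\leq\|S_{0,t}-U_n\|_2\to0.
\]
Finally, Lemma~\ref{l.block} gives
\[
\sum_{j=1}^{n-1}\E|S_{jt/n,(j+1)t/n}|^{2+\lambda}\les n^{-\lambda/2}\to0.
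\]
By Lyapunov's central limit theorem $U_n\Rightarrow N(0,\sigma_t^2)$, and hence $S_{0,t}\Rightarrow N(0,\sigma_t^2)$.

\appendix

\section{Second moment estimates}\label{s.second}

\begin{proof}[Proof of Lemma~\ref{l.second}]
We use Kac's moment method, as in the proof of Khasminskii's lemma. Write
\[
F(T,x)=\bE_{x,0}[e^{L_T}]=\sum_{n\geq0}F_n(T,x),\qquad F_n(T,x)=\frac{\bE_{x,0}[L_T^n]}{n!}.
\]
The process $B-B'$ has transition density $G_{2s}$, and $L_T^{n+1}=(n+1)\int_0^T(L_T-L_s)^ndL_s$. By the Markov property,
\begin{equation}\label{e.rec}
F_{n+1}(T,x)=\beta_\eps^2\int_0^T\!\!\int G_{2s}(x-w)R_\eps(w)F_n(T-s,w)dwds.
\end{equation}
In particular $F_1(T,\cdot)=\beta_\eps^2k^\eps_T$. For all $x$ we have $G_{2s}*R_\eps(x)\leq\min\{C\eps^{-2},(4\pi s)^{-1}\}$. For $x\in\operatorname{supp}R_\eps$ we also have $G_{2s}*R_\eps(x)\geq(4\pi s)^{-1}(1-C\eps^2/s)$. Moreover, for fixed $T>0$,
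\[
\beta_\eps^2\int_{\eps^2}^T\frac{ds}{4\pi s}\to\gamma:=\frac{\beta^2}{2\pi}<1.
\]
It follows that, for fixed $T\in(0,t]$, both
\[
\overline\kappa=\sup_{x\in\R^2}F_1(t,x)\qquad\text{and}\qquad\underline\kappa(T)=\inf_{x\in\operatorname{supp}R_\eps}F_1(T,x)
\]
converge to $\gamma$. Iterating \eqref{e.rec} gives $F_n(T,x)\leq\overline\kappa^{\,n}$ for all $x$ and $T\leq t$. Restricting each of the $n$ time integrals to $[0,T/n]$ gives $F_n(T,x)\geq\underline\kappa(T/n)^n$ for $x\in\operatorname{supp}R_\eps$. Summing over $n$, we conclude that
\begin{equation}\label{e.F}
\begin{gathered}
F\les1\quad\text{on }[0,t]\times\R^2,\\
F(T,\eps w)\to\frac1{1-\gamma}=\nueff^2\quad\text{for }T\in(0,t],\ w\in\operatorname{supp}R.
\end{gathered}
\end{equation}

Next, summing \eqref{e.rec} over $n$ gives
\begin{equation}\label{e.duhamel}
F(T,x-y)-1=\beta_\eps^2\int_0^T\!\!\int G_{2s}(x-y-\eps w)R(w)F(T-s,\eps w)dwds.
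\end{equation}
With \eqref{e.F}, this shows that $F(T,\cdot)-1\les\min\{1,\beta_\eps^2k_T^\eps\}$. The same bound for the coupling constant $\sqrt{1+\lambda}\,\beta<\sqrt{2\pi}$ is \eqref{e.exp}.

For $T=b-a$, the left side of \eqref{e.duhamel} is the covariance of $Z_{a,b}(x)$ and $Z_{a,b}(y)$. Integrating against $\psi(x)\psi(y)$ and writing $\psi_s=G_s*\psi$, we find
\[
\beta_\eps^{-2}\Var\Big[\int\psi Z_{a,b}\Big]=\int_0^T\!\!\int R(w)F(T-s,\eps w)\Big(\int\psi_s(z)\psi_s(z+\eps w)dz\Big)dwds.
\]
The inner integral is at most $\|\psi_s\|_{L^2}^2$ in absolute value, and converges to $\|\psi_s\|_{L^2}^2$ if $\psi$ is fixed. So \eqref{e.F} gives \eqref{e.varbd} and, by dominated convergence, \eqref{e.varlim}.
\end{proof}

\section{The negative moment}\label{s.negative}

\begin{proof}[Proof of Proposition~\ref{p.negative}]
We switch on the noise gradually. Let $(W_\theta)_{\theta\in[0,1]}$ be a cylindrical Brownian motion on $H$, so that $\E[W_\theta(f)W_{\theta'}(f')]=\min\{\theta,\theta'\}\la f,f'\ra$. Put
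\[
M_\theta(f)=e^{W_\theta(f)-\frac\theta2\la f,f\ra},\qquad Z_\theta=\int M_\theta(f)\Pi(df).
\]
Then $Z_\theta$ is a positive continuous martingale, $Z_0=1$, and $Z_1$ has the law of $Z$. Its quadratic variation is $\int_0^\theta Z_s^2O_s\,ds$, where
\[
O_\theta=Z_\theta^{-2}\iint\la f,f'\ra M_\theta(f)M_\theta(f')\Pi(df)\Pi(df').
\]
This is the mean of $\la f,f'\ra$ under a probability measure, so Jensen's inequality gives
\begin{equation}\label{e.jensen}
\lambda O_\theta\leq\log\frac{N_\theta}{Z_\theta^2},\qquad N_\theta=\iint e^{\lambda\la f,f'\ra}M_\theta(f)M_\theta(f')\Pi(df)\Pi(df').
\end{equation}
Since $\la f,f'\ra\geq0$, we have $\E[N_\theta]=\iint e^{(\theta+\lambda)\la f,f'\ra}\Pi(df)\Pi(df')\leq K$.

Let $p(\theta)$ solve
\[
p'=-(p+2)\alpha,\qquad \alpha=\frac{p(p+1)}{2\lambda},\qquad p(0)=1.
\]
It decreases, and it stays positive because $0$ is an equilibrium. Set $\Psi(\theta)=\E[Z_\theta^{-p(\theta)}]$. As $\Pi$ is carried by a bounded set, $O_\theta$ is bounded, and by Jensen's inequality every real moment of $Z_\theta$ is bounded on $[0,1]$. We may therefore take expectations in It\^o's formula. Using \eqref{e.jensen} and then $\log x\leq x-1$, we obtain
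\[
\begin{aligned}
\Psi'&=\E\Big[Z_\theta^{-p}\Big(\tfrac12p(p+1)O_\theta-p'\log Z_\theta\Big)\Big]
=\alpha\,\E\Big[Z_\theta^{-p}\big(\lambda O_\theta+(p+2)\log Z_\theta\big)\Big]\\
&\leq\alpha\,\E\big[Z_\theta^{-p}\log(N_\theta Z_\theta^p)\big]
\leq\alpha\,\E\big[N_\theta-Z_\theta^{-p}\big]\leq\alpha\,(K-\Psi).
\end{aligned}
\]
Thus $(K-\Psi(\theta))\exp(\int_0^\theta\alpha)$ is nondecreasing. It starts at $K-1\geq0$, so $\Psi(1)\leq K$. This is the first claim, with $p=p(1)$. The second follows from $-p\log Z\leq Z^{-p}-1$.
\end{proof}

\end{document}
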